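\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\dhalf}{D_t^{1/2}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\MR}{\operatorname{MR}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}

\title[Maximal regularity and multipliers of $\H^{1/2}$]{Non-autonomous maximal regularity in divergence form and multipliers of $\H^{1/2}$}
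\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35K15. Secondary: 35B65, 47A07, 46E35.}
\keywords{non-autonomous forms, maximal regularity, Sobolev multipliers, trace inequalities}

\begin{document}
\begin{abstract}
Auscher and Egert proved maximal regularity in $\L^2(\Omega)$ for divergence form operators whose coefficients have, at each point of $\Omega$, an $\H^{1/2}$-energy of size $O(|I|)$ on every time interval $I$. We show that $|I|$ can be replaced by a quasi-concave gauge $\varphi(|I|)$ if and only if $\int_0 \varphi(r) \d r/r<\infty$. More generally, it suffices that the coefficients are pointwise multipliers of $\H^{1/2}$ in time with a small leading constant. For complex coefficients, every translation invariant condition on their time profiles that yields maximal regularity forces the multiplier property. No smallness is needed if the coefficients are continuous in time and their energy densities have a common admissible majorant, and neither of these two requirements can be dropped. The positive results extend to arbitrary forms and do not use the Kato square root property.
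\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $V\subseteq H$ be separable complex Hilbert spaces with $V$ dense in $H$ and $\|v\|_H\le\|v\|_V$, and let $V^*$ be the anti-dual of $V$. We identify a non-autonomous form with a strongly measurable family of operators $\A(t):V\to V^*$, $t\in[0,T]$, such that
\begin{align}\label{eq:form}
\|\A(t)\|_{V\to V^*}\le\Lambda,\qquad \Re\langle\A(t)v,v\rangle\ge\lambda\|v\|_V^2-\eta\|v\|_H^2
\end{align}
for some $\lambda,\Lambda>0$ and $\eta\ge0$. For $f\in\L^2(0,T;V^*)$ the problem
\begin{align}\label{eq:cauchy}
u'(t)+\A(t)u(t)=f(t),\qquad u(0)=0
\end{align}
is uniquely solvable in $\H^1(0,T;V^*)\cap\L^2(0,T;V)$. Lions \cite{Lions} asked when the form has \emph{maximal regularity in $H$}, meaning that $f\in\L^2(0,T;H)$ implies $u'\in\L^2(0,T;H)$.

More than half a derivative in time is enough \cite{OS,HO,DZ}. H\"older continuity of order $\frac12$ is not, as Fackler \cite{Fackler} showed for abstract forms and Niebel \cite{Niebel} recently showed for divergence form operators. For the latter, with coefficients $A(t,x)$, Auscher and Egert \cite[Thm.~2]{AE} obtained maximal regularity under the assumption that for a.e.\ $x$ and all intervals $I\subseteq[0,T]$,
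\begin{align}\label{eq:AE}
\int_I\int_I\frac{|A(t,x)-A(s,x)|^2}{|t-s|^2}\d s\d t\le M|I|.
\end{align}
This condition is optimal for the commutator estimate in their proof. In this paper we show that it is far from optimal for Lions' problem, and that the right class of time profiles is that of the pointwise multipliers of $\H^{1/2}$.

\subsection{Notation and statement of the main results}

For a function $g$ on an interval $I$ with values in a normed space we put
\begin{align*}
w_g(t):=\int_I\frac{|g(t)-g(s)|^2}{|t-s|^2}\d s,\qquad [g]_I^2:=\int_I w_g\d t,\qquad \|g\|_{\H^{1/2}(I)}^2:=[g]_I^2+\|g\|_{\L^2(I)}^2.
\end{align*}
We call $W:I\to[0,\infty]$ a \emph{trace weight with constants $(M,M')$} if
\begin{align*}
\int_I W|g|^2\d t\le M[g]_I^2+M'\|g\|_{\L^2(I)}^2\qquad(g\in\H^{1/2}(I)).
\end{align*}
The same inequality then holds for vector-valued $g$, as we can apply it to $|g|$. The identity
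\begin{align*}
(ag)(t)-(ag)(s)=(a(t)-a(s))g(t)+a(s)(g(t)-g(s))
\end{align*}
shows that a bounded function $a$ is a pointwise multiplier of $\H^{1/2}(I)$ if and only if $w_a$ is a trace weight, with control of the constants in both directions. Trace weights have a classical description by logarithmic capacity \cite{Stegenga,MS}, which we shall not need.

The \emph{divergence form setting} is that of \cite{AE}. The set $\Omega\subseteq\IR^n$ is open and non-empty, $H=\L^2(\Omega)$, and $V$ is any closed subspace with $\H^1_0(\Omega)\subseteq V\subseteq\H^1(\Omega)$. The form is
\begin{align*}
\langle\A(t)v,v'\rangle=\int_\Omega A(t,x)\nabla v\cdot\overline{\nabla v'}\d x\qquad(v,v'\in V),
\end{align*}
where $A:[0,T]\times\Omega\to\IC^{n\times n}$ is measurable, $|A|\le\Lambda$, and $\Re(A\xi\cdot\overline\xi)\ge\lambda|\xi|^2$. Thus \eqref{eq:form} holds with $\eta=\lambda$. The \emph{energy density} of $A$ is
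\begin{align*}
w(t,x):=\int_0^T\frac{|A(t,x)-A(s,x)|^2}{|t-s|^2}\d s.
\end{align*}

\begin{thm}\label{thm:main}
In the divergence form setting assume one of the following.
\begin{enumerate}
\item[(i)] There are $M<\lambda^2/2$ and $M'<\infty$ such that for a.e.\ $x\in\Omega$ the function $w(\cdot,x)$ is a trace weight on $(0,T)$ with constants $(M,M')$.
\item[(ii)] $A\in\C([0,T];\L^\infty(\Omega)^{n\times n})$ and $w(t,x)\le W(t)$ a.e., where $W$ is a trace weight on $(0,T)$ with arbitrary constants $(M,M')$.
\end{enumerate}
Then for every $f\in\L^2(0,T;H)$ the solution of \eqref{eq:cauchy} satisfies
\begin{align}\label{eq:MR}
\|u\|_{\H^1(0,T;H)}+\|u\|_{\H^{1/2}(0,T;V)}\le C\|f\|_{\L^2(0,T;H)}.
\end{align}
Here $C$ depends only on $\lambda,\Lambda,M,M',T$ and, in case \textup{(ii)}, on the modulus of continuity of $A$.
\end{thm}

Our second result is a converse, which applies even if one only asks for $u'\in\L^2(0,T;H)$. The reader may think of $\cX$ as the unit ball of a translation invariant space of bounded functions.

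\begin{thm}\label{thm:necessary}
Let $\cX$ be a non-empty set of Borel functions $a:\IR\to\IC$ with $|a|\le1$ that is invariant under translations and under multiplication by complex numbers of modulus at most one. Call a measurable scalar coefficient $A$ \emph{of class $1+\eps\cX$} if every $A(\cdot,x)$ is the restriction to $[0,T]$ of an element of $1+\eps\cX$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $\eps\in(0,1)$, estimate \eqref{eq:MR} holds for all $n$, $\Omega$, $V$ and all $A$ of class $1+\eps\cX$.
\item[(b)] For some $\eps\in(0,1)$, all $A$ of class $1+\eps\cX$ on $\Omega=\IR$ have maximal regularity in $\L^2(\IR)$.
\item[(c)] $\cX$ is a bounded set of pointwise multipliers of $\H^{1/2}(\IR)$.
\end{enumerate}
\end{thm}

For conditions of the same shape as \eqref{eq:AE} we obtain a sharp criterion in which no smallness appears.

\begin{thm}\label{thm:gauge}
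Let $\varphi:(0,T]\to(0,\infty)$ be non-decreasing and consider the condition
\begin{align}\label{eq:gauge}
\int_I\int_I\frac{|A(t,x)-A(s,x)|^2}{|t-s|^2}\d s\d t\le\varphi(|I|)\qquad(\text{a.e.\ }x\in\Omega,\ I\subseteq[0,T]).
\end{align}
\begin{enumerate}
\item[(i)] If $\int_0^T\varphi(r)\frac{\d r}{r}<\infty$, then in the divergence form setting \eqref{eq:gauge} implies \eqref{eq:MR}, with $C$ depending only on $\lambda,\Lambda,\varphi,T$.
\item[(ii)] If the integral diverges and $\varphi(r)/r$ is non-increasing, then on $\Omega=\IR$ there are real scalar coefficients, uniformly as close to $1$ as we wish, that satisfy \eqref{eq:gauge} and fail maximal regularity in $\L^2(\IR)$.
\end{enumerate}
\end{thm}

In particular, $|I|$ in \eqref{eq:AE} can be replaced by $\log(\e T/|I|)^{-\beta}$ exactly when $\beta>1$.

In view of Theorem~\ref{thm:necessary} one would like to assume only that the functions $A(\cdot,x)$ are uniformly bounded multipliers. This is not sufficient. In fact, none of the additional hypotheses in Theorem~\ref{thm:main} can be removed.

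\begin{thm}\label{thm:large}
Let $\Omega\subseteq\IR$ and $V$ be as in the divergence form setting. For each of the following properties there is a real scalar elliptic coefficient that has this property and fails maximal regularity in $\L^2(\Omega)$.
\begin{enumerate}
\item[(a)] $w(t,x)\le W(t)$ for a trace weight $W$.
\item[(b)] $A\in\C([0,T];\L^\infty(\Omega))$ and the $w(\cdot,x)$ are trace weights with constants independent of $x$.
\end{enumerate}
\end{thm}

Section~\ref{sec:line} contains the estimates on the real line, from which the sufficient conditions are deduced in Section~\ref{sec:proof}. The necessary conditions are proved in Section~\ref{sec:necessity} and Theorem~\ref{thm:large} in Section~\ref{sec:examples}.

\subsection{Relation to earlier results}

The theorem of Auscher and Egert is the case $\varphi(r)=Mr$ of Theorem~\ref{thm:gauge}(i). Their hypothesis forces $\frac12$-H\"older continuity, whereas ours allows logarithmic moduli of any positive order. For instance, let $T=1$, $\alpha>0$, let $\vartheta:\Omega\to[0,1]$ be measurable, and put
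\begin{align*}
A(t,x)=1+\log(\e/d)^{-\alpha},\qquad d=|t-\vartheta(x)|.
\end{align*}
Then $w(t,x)\lesssim d^{-1}\log(\e/d)^{-2-2\alpha}$, so that \eqref{eq:gauge} holds with $\varphi(r)=C\log(\e/r)^{-1-2\alpha}$. If $\vartheta$ has essential range $[0,1]$, then $\|A(t)-A(s)\|_\infty\ge\log(\e/|t-s|)^{-\alpha}$ for all $s\ne t$. Thus the $\L^\infty$-valued function $A$ has neither bounded variation nor Sobolev regularity of any positive order.

Our positive results have versions for abstract forms, see Theorem~\ref{thm:forms} and Remark~\ref{rem:forms}. For problem \eqref{eq:cauchy} these cover the H\"older condition of Ouhabaz and Spina \cite{OS}, the Dini condition of Haak and Ouhabaz \cite{HO}, and the Sobolev condition of Dier and Zacher \cite{DZ}.

Some results for forms with additional structure are not comparable to ours. Dier \cite{Dier} treats symmetric forms of bounded variation. Achache and Ouhabaz \cite{AO} assume piecewise $\H^{1/2}$-regularity in operator norm, the uniform Kato square root property, and a local smallness condition. See \cite{ADF} for a survey. Such operator norm conditions need not have counterparts that hold separately for each $x$. Indeed, $\mathbf 1_{(0,\infty)}$ is not a multiplier of $\H^{1/2}(\IR)$, so by Theorem~\ref{thm:necessary} maximal regularity fails for some coefficient $1+z(x)\mathbf 1_{\{t>\vartheta(x)\}}$ with $\|z\|_\infty$ arbitrarily small.

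Counterexamples in divergence form were first found by Bechtel, Mooney, and Veraar \cite{BMV}. Niebel's example \cite{Niebel}, which settled a conjecture from \cite{AE}, is real and scalar. It is built from perturbations of size $\nu^{-1}$ that oscillate at frequency $\nu$ in space and $\nu^2$ in time, and we use this resonance as one ingredient for Theorems~\ref{thm:gauge}(ii) and~\ref{thm:large}. The Dini condition on $\varphi$ is known as the sharp one-box criterion for Carleson measures of the Dirichlet space, see El-Fallah, Kellay, Mashreghi, and Ransford \cite{EKMR}. We include proofs of the real-variable versions that we need.

\section{Estimates on the real line}\label{sec:line}

\noindent In this section $\A$ is defined on $\IR$ and satisfies \eqref{eq:form} with $\eta=0$. We write $[v]$ for the $V$-valued seminorm $[v]_\IR$ and $\dhalf$ for the Fourier multiplier $|\tau|^{1/2}$. The space $\E:=\H^{1/2}(\IR;H)\cap\L^2(\IR;V)$ is normed by $\|v\|_\E^2=\|\dhalf v\|_{\L^2(H)}^2+\|v\|_{\L^2(V)}^2$. The first lemma is known. It goes back to Kaplan \cite{Kaplan}, see also \cite{DZ} and \cite[Lem.~4]{AE}.

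\begin{lem}\label{lem:wp}
The operator $\partial_t+\A:\E\to\E^*$ is invertible, and the norm of the inverse is bounded in terms of $\lambda$ and $\Lambda$. If $F\in\L^2(\IR;V^*)$, then $u=(\partial_t+\A)^{-1}F$ belongs to $\H^1(\IR;V^*)$ and $\|u\|_{\L^2(V)}\le\lambda^{-1}\|F\|_{\L^2(V^*)}$.
\end{lem}

\begin{proof}
Let $H_t$ have symbol $\i\sgn\tau$ and put $\delta=\lambda/(2\Lambda)$. Then $1+\delta H_t$ is invertible on $\E$ and
\begin{align*}
\Re\langle(\partial_t+\A)v,(1+\delta H_t)v\rangle\ge\delta\|\dhalf v\|_{\L^2(H)}^2+\tfrac\lambda2\|v\|_{\L^2(V)}^2,
\end{align*}
so the Lax--Milgram lemma applies. The remaining claims follow from $u'=F-\A u$ and from testing with $u$.
\end{proof}

As in \cite{DZ,AE}, we gain half a derivative by applying this lemma once more. We do so with plain differences, and the error is measured by
\begin{align}\label{eq:Q}
Q(v):=\iint\frac{\|(\A(t)-\A(s))v(t)\|_{V^*}^2}{|t-s|^2}\d s\d t.
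\end{align}

\begin{lem}\label{lem:diff}
Let $f\in\L^2(\IR;H)$ and $u=(\partial_t+\A)^{-1}f$. If $Q(u)<\infty$, then $u\in\H^1(\IR;H)\cap\H^{1/2}(\IR;V)$ and, with $C=C(\lambda,\Lambda)$,
\begin{align*}
[u]\le\lambda^{-1}Q(u)^{1/2}+C\|f\|_{\L^2(H)},\qquad\|u'\|_{\L^2(H)}\le CQ(u)^{1/2}+C\|f\|_{\L^2(H)}.
\end{align*}
\end{lem}

\begin{proof}
Put $u_h=u(\cdot+h)-u$, $f_h=f(\cdot+h)-f$, and $F_h=(\A(\cdot+h)-\A)u$. Then $(\partial_t+\A(\cdot+h))u_h=f_h-F_h$, and Lemma~\ref{lem:wp} gives
\begin{align*}
\|u_h\|_{\L^2(V)}&\le\lambda^{-1}\|F_h\|_{\L^2(V^*)}+C\|f_h\|_{\E^*},\\
\|\dhalf u_h\|_{\L^2(H)}&\le C\|F_h\|_{\L^2(V^*)}+C\|f_h\|_{\E^*}.
\end{align*}
We take norms in $\L^2(\IR,h^{-2}\d h)$ and use $\int_\IR|\e^{\i\tau h}-1|^2h^{-2}\d h=2\pi|\tau|$. The left-hand sides become $[u]$ and $\sqrt{2\pi}\|u'\|_{\L^2(H)}$, and $F_h$ contributes $Q(u)^{1/2}$. Finally,
\begin{align*}
\int_\IR\|f_h\|_{\E^*}^2\frac{\d h}{h^2}\lesssim\iint\frac{|\e^{\i\tau h}-1|^2}{|\tau|h^2}\|\widehat f(\tau)\|_H^2\d h\d\tau\lesssim\|f\|_{\L^2(H)}^2.\qquad\qedhere
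\end{align*}
\end{proof}

If $Q(u)$ is bounded by a small multiple of $[u]^2$ and lower order terms, it can be absorbed. The next proposition produces such a bound for a trace weight of any size, provided that $u$ solves an equation. The iteration in its proof is modeled on upper estimates for basic sequences in uniformly convex spaces, compare \cite{James}.

\begin{prop}\label{prop:small}
Let $W$ be a trace weight on $\IR$ with constants $(K,K)$. Suppose that $\|\A(t)-\A(s)\|\le\omega(|t-s|)$, where $\omega$ is non-decreasing and $\omega(0+)=0$. For every $\eps>0$ there is $C=C(\eps,K,\omega,\lambda,\Lambda)$ such that
\begin{align*}
\int_\IR W\|u\|_V^2\d t\le\eps\Big([u]^2+\|u'\|_{\L^2(H)}^2+\|\A u\|_{\L^2(H)}^2\Big)+C\|u\|_{\L^2(V)}^2
\end{align*}
for all $u\in\H^1(\IR;H)\cap\H^{1/2}(\IR;V)$ with $\A u\in\L^2(\IR;H)$.
\end{prop}

\begin{proof}
Let $\Phi:=(w_u+\|u'\|_H^2+\|\A u\|_H^2)^{1/2}$, where $w_u$ is formed with the norm of $V$. The bracket in the claim equals $\|\Phi\|_2^2$. Let $h\in(0,1]$ and an integer $p\ge1$ be parameters to be chosen. For $t\in\IR$ and $j\ge0$ set $h_j=2^{-j}h$, $I_j=(t,t+h_j)$, and
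\begin{align*}
U_j=\frac1{h_j}\int_{I_j}u,\qquad\alpha_j=h_j^{-1/2}\int_{I_j}\Phi,\qquad m=\sup_j\alpha_j,\qquad P=\|U_0\|_V+2\sum_j\alpha_j.
\end{align*}
For a.e.\ $t$ we have $P<\infty$ and $U_j\to U_\infty:=u(t)$ in $V$. Fix such a $t$.

\smallskip
\emph{Step 1: One-sided orthogonality.} By Cauchy--Schwarz, $\|u(s)-U_j\|_V\le h_j^{1/2}\Phi(s)$ for a.e.\ $s\in I_j$. Hence
\begin{align*}
\frac1{h_j}\int_{I_j}\|u-U_j\|_V\le\alpha_j,\qquad\|U_{j+1}-U_j\|_V\le2\alpha_j,\qquad\frac1{h_j}\int_{I_j}\|u\|_V\le P.
\end{align*}
Let $i\le j\le k\le\infty$ with $j$ finite, and let $y=U_k-U_j$. Then $\|y\|_V\le P$ and $\|y\|_H\le\int_{I_j}\|u'\|_H\le h_j^{1/2}m$. From
\begin{align*}
\langle\A(t)U_i,y\rangle=\frac1{h_i}\int_{I_i}(\A(s)u(s)\mid y)_H+\langle(\A(t)-\A(s))u(s),y\rangle\d s
\end{align*}
we obtain $|\langle\A(t)U_i,y\rangle|\le m^2+\omega(h)P^2=:\Gamma$. The same holds with $U_j$ in place of $U_i$. For $x=U_j-U_i$ it follows that
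\begin{align*}
\lambda\|x\|_V^2\le\Re\langle\A(t)x,x-y\rangle+2\Gamma\le\frac\lambda2\|x\|_V^2+\frac{\Lambda^2}{2\lambda}\|x-y\|_V^2+2\Gamma.
\end{align*}
With $q=\lambda^2/\Lambda^2\in(0,1]$ the parallelogram identity now yields
\begin{align}\label{eq:convex}
\|x+y\|_V^2\le(2-q)\|x\|_V^2+2\|y\|_V^2+4\Gamma/\lambda.
\end{align}
This is also true for $j=\infty$, when $y=0$.

\smallskip
\emph{Step 2: Iteration.} Let $S_j=2\sum_{i<j}\alpha_i$. For $0\le\nu<2^p$ let $j_\nu$ be the least $j$ with $S_j\ge\nu2^{-p}P$, or $\infty$ if there is none, and let $j_{2^p}=\infty$. Then $j_0=0$ and $S_{j_{\nu+1}}-S_{j_\nu}\le2^{-p}P+2m$. Let $b_l$ be the maximum of $\|U_{j_{\nu+2^l}}-U_{j_\nu}\|_V^2$ over $0\le\nu\le2^p-2^l$. We have $b_0\le2\cdot4^{-p}P^2+8m^2$, and \eqref{eq:convex} gives
\begin{align*}
b_{l+1}+2\Gamma/\lambda\le(4-q)(b_l+2\Gamma/\lambda).
\end{align*}
Since $b_p=\|u(t)-U_0\|_V^2$, we arrive at
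\begin{align}\label{eq:pointwise}
\|u(t)\|_V^2\lesssim\|U_0\|_V^2+\big((1-q/4)^p+4^p\omega(h)\big)P^2+4^pm^2,
\end{align}
with a constant that depends only on $\lambda$.

\smallskip
\emph{Step 3: Integration against $W$.} Let $\kappa(h)$ be the infimum of $\|g\|_{\H^{1/2}(\IR)}^2$ over all $g$ with $|g|\ge1$ on $(0,h)$. Then $\int_IW\le K\kappa(h)$ whenever $|I|=h$, and $\kappa(h)\to0$ as $h\to0$ because $\H^{1/2}(\IR)$ does not embed into $\L^\infty(\IR)$. As $m(t)^2\le\int_t^{t+h}\Phi^2$, Fubini's theorem gives
\begin{align*}
\int Wm^2\le K\kappa(h)\|\Phi\|_2^2,\qquad\int W\|U_0\|_V^2\le K\kappa(h)h^{-1}\|u\|_{\L^2(V)}^2.
\end{align*}
Next, $\sum_j\alpha_j$ is the convolution of $\Phi$ with $\sum_jh_j^{-1/2}\mathbf 1_{(-h_j,0)}$. The Fourier transform of this kernel is bounded by
\begin{align*}
\sum_j\min\big\{h_j^{1/2},2h_j^{-1/2}|\tau|^{-1}\big\}\lesssim(1+|\tau|)^{-1/2},
\end{align*}
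uniformly in $h$. Thus $\int W(\sum_j\alpha_j)^2\le K\|\sum_j\alpha_j\|_{\H^{1/2}}^2\lesssim K\|\Phi\|_2^2$. Altogether \eqref{eq:pointwise} implies
\begin{align*}
\int W\|u\|_V^2\lesssim K\Big((1-q/4)^p+4^p\omega(h)+4^p\kappa(h)\Big)\|\Phi\|_2^2+C_{p,h}\|u\|_{\L^2(V)}^2.
\end{align*}
We conclude by choosing first $p$ large and then $h$ small.
\end{proof}

\begin{prop}\label{prop:line}
Suppose that there are $M<\lambda^2$ and a trace weight $W$ on $\IR$ with
\begin{align}\label{eq:Qbound}
Q(v)\le M[v]^2+\int W\|v\|_V^2\d t\qquad(v\in\H^{1/2}(\IR;V)),
\end{align}
and that $W$ is bounded or $\A$ is uniformly continuous in operator norm. Then for $f\in\L^2(\IR;H)$ the function $u=(\partial_t+\A)^{-1}f$ satisfies
\begin{align*}
\|u\|_{\H^1(\IR;H)}+\|u\|_{\H^{1/2}(\IR;V)}\le C\|f\|_{\L^2(\IR;H)}.
\end{align*}
The constant depends on $\lambda,\Lambda,M$ and either on $\|W\|_\infty$, or on the constants of $W$ and the modulus of continuity of $\A$.
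\end{prop}

\begin{proof}
Assume first that $\A$ is Lipschitz continuous. Then $Q(u)<\infty$, so all quantities in Lemma~\ref{lem:diff} are finite. We insert \eqref{eq:Qbound} there and absorb $\lambda^{-1}M^{1/2}[u]$. Since $\A u=f-u'$, we find
\begin{align*}
[u]^2+\|u'\|_{\L^2(H)}^2+\|\A u\|_{\L^2(H)}^2\lesssim\int W\|u\|_V^2\d t+\|f\|_{\L^2(H)}^2.
\end{align*}
Recall that $\|u\|_{\L^2(V)}\le\lambda^{-1}\|f\|_{\L^2(H)}$. If $W$ is bounded, we are done. Otherwise we use Proposition~\ref{prop:small} and absorb once more. The Lipschitz constant has not entered the estimate.

In general, let $\A_k=\rho_k*\A$ for a standard mollifier $\rho_k$. These forms are Lipschitz continuous, and they inherit \eqref{eq:form} and any modulus of continuity from $\A$. By Jensen's inequality the corresponding functionals \eqref{eq:Q} satisfy
\begin{align*}
Q_k(v)\le\int\rho_k(\sigma)Q(v(\cdot+\sigma))\d\sigma\le M[v]^2+\int(\rho_k*W)\|v\|_V^2\d t,
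\end{align*}
and $\rho_k*W$ obeys the same bounds as $W$. Hence the functions $u_k=(\partial_t+\A_k)^{-1}f$ satisfy the claim uniformly in $k$. Moreover, $(\partial_t+\A_k)(u_k-u)=(\A-\A_k)u$. The right-hand side tends to $0$ in $\L^2(\IR;V^*)$, as one sees by approximating $u$ with step functions. So $u_k\to u$ in $\L^2(\IR;V)$, and the bound passes to $u$ by weak compactness.
\end{proof}

\section{The proof of the sufficient conditions}\label{sec:proof}

\noindent We return to $[0,T]$, where $Q$ is defined by \eqref{eq:Q} with both integrals over $(0,T)$.

\begin{thm}\label{thm:forms}
Let $\A$ satisfy \eqref{eq:form}. Suppose that there are $M<\lambda^2/2$ and a trace weight $W$ on $(0,T)$ with
\begin{align*}
Q(v)\le M[v]_{(0,T)}^2+\int_0^TW\|v\|_V^2\d t\qquad(v\in\H^{1/2}(0,T;V)),
\end{align*}
and that $W$ is bounded or $\A$ is continuous in operator norm. Then \eqref{eq:MR} holds. The constant depends on $\eta$, $T$, and the quantities listed in Proposition~\ref{prop:line}.
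\end{thm}

\begin{proof}
Let $\varpi(t)=\dist(t,2T\IZ)$ and $\A^\natural(t)=\A(\varpi(t))+\eta$. This form is coercive with constant $\lambda$. The map $\varpi$ is $1$-Lipschitz, and on an interval of length $2T$ it runs through $(0,T)$ twice with unit speed. Splitting at $|t-s|=T$, we see that the functional \eqref{eq:Q} of $\A^\natural$ satisfies
\begin{align*}
Q^\natural(v)\le2\int_\IR\int_0^T\frac{\|(\A(\varpi(t))-\A(s))v(t)\|_{V^*}^2}{|\varpi(t)-s|^2}\d s\d t+\frac{8\Lambda^2}T\|v\|_{\L^2(V)}^2.
\end{align*}
Each interval $(kT,(k+1)T)$ is mapped isometrically onto $(0,T)$. Applying the hypothesis on these intervals and summing, we obtain \eqref{eq:Qbound} with $2M$ in place of $M$ and with the weight $2W\circ\varpi+8\Lambda^2/T$. By the same summation this is a trace weight on $\IR$.

Extend $f$ by zero and let $v=(\partial_t+\A^\natural)^{-1}(\e^{-\eta t}f)$. Testing with $v$ on $(-\infty,0)$ gives $v(0)=0$. Thus $\e^{\eta t}v$ solves \eqref{eq:cauchy}, and Proposition~\ref{prop:line} yields \eqref{eq:MR}.
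\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $Q(v)\le\int_\Omega\int_0^Tw(t,x)|\nabla v(t,x)|^2\d t\d x$. In case (i) we apply the trace inequality for each $x$ and obtain the hypothesis of Theorem~\ref{thm:forms} with the constant weight $M'$. In case (ii) that hypothesis holds with leading constant $0$ and the given weight $W$.
\end{proof}

Theorem~\ref{thm:gauge}(i) follows from Theorem~\ref{thm:main}(i) and the next lemma.

\begin{lem}\label{lem:dini}
Let $\varphi$ be non-decreasing with $\int_0^T\varphi(r)\frac{\d r}r<\infty$, and let $[a]_I^2\le\varphi(|I|)$ for all intervals $I\subseteq(0,T)$. For every $\eps>0$ the function $w_a$ is a trace weight on $(0,T)$ with constants $(\eps,M')$, where $M'=M'(\eps,\varphi,T)$.
\end{lem}

\begin{proof}
Put $\varphi(r)=\varphi(T)$ for $r>T$. Let $I\subseteq(0,T)$ be an open interval of length $r$ and let $I_j=2^jI\cap(0,T)$. As long as $I_{j-1}\ne(0,T)$ we have $|I_j|\simeq2^jr$. The quadratic mean of $|a(t)-a(s)|$ over $I_{j-1}\times I_j$ is then $\lesssim\varphi(2^jr)^{1/2}$. By the triangle inequality its quadratic mean over $I\times I_j$ is $\lesssim j\varphi(2^jr)^{1/2}$. Since $|t-s|\gtrsim2^jr$ on $I\times(I_j\setminus I_{j-1})$ for $j\ge2$, we get
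\begin{align*}
\int_Iw_a\d t\le\widetilde\varphi(r):=C\sum_{j\ge1}2^{-j}j^2\varphi(2^jr).
\end{align*}
The assumption on $\varphi$ implies $\sum_{k\ge0}\widetilde\varphi(2^{-k}T)<\infty$.

Let $E_k$ be the averaging operator over the dyadic subintervals of $(0,T)$ of length $2^{-k}T$. On such an interval $I$, with halves $I_\pm$, the function $|E_{k+1}g-E_kg|$ equals a constant $c_I$ with
\begin{align*}
c_I^2\le\int_{I_-}\int_{I_+}\frac{|g(t)-g(s)|^2}{|t-s|^2}\d s\d t.
\end{align*}
The squares $I_-\times I_+$ are pairwise disjoint, so $\sum_Ic_I^2\le[g]_{(0,T)}^2$. Therefore
\begin{align*}
\|g-E_Ng\|_{\L^2(w_a)}\le\sum_{k\ge N}\Big(\widetilde\varphi(2^{-k}T)\sum_{|I|=2^{-k}T}c_I^2\Big)^{1/2}\le\Big(\sum_{k\ge N}\widetilde\varphi(2^{-k}T)\Big)^{1/2}[g]_{(0,T)}.
\end{align*}
Also $\|E_Ng\|_{\L^2(w_a)}^2\le2^NT^{-1}\widetilde\varphi(T)\|g\|_2^2$. It remains to choose $N$ large.
\end{proof}

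\begin{rem}\label{rem:forms}
The lemma applies to $a=\A$ with the operator norm, and $Q(v)\le\int w_\A\|v\|_V^2$. Hence \eqref{eq:MR} holds for every form that satisfies $[\A]_I^2\le\varphi(|I|)$ with $\varphi$ as in the lemma. The H\"older and Dini conditions of \cite{OS,HO} give $\varphi(r)=Cr$. Sobolev regularity of order $\alpha\in(\frac12,1)$ as in \cite{DZ} gives $\varphi(r)=Cr^{2\alpha-1}$.
\end{rem}

\section{The proof of the necessary conditions}\label{sec:necessity}

\noindent We now work with scalar coefficients on $\Omega=\IR$. By parabolic scaling we may take $T=1$. Let $\MR(A)\in[0,\infty]$ be the best constant in $\|u'\|_{\L^2(H)}\le C\|f\|_{\L^2(H)}$. By the closed graph theorem it is finite exactly when $A$ has maximal regularity. Our first lemma shows that it suffices to make this constant large.

\begin{lem}\label{lem:glue}
Let $B_j:[0,1]\times\IR\to\IC$, $j\ge1$, be measurable with $|B_j|\le\frac12$ and $B_j(t,x)=0$ for $x\notin(0,1)$. If $\sup_j\MR(1+B_j)=\infty$, then there is a coefficient $A$ without maximal regularity such that each $A(\cdot,x)$ equals some $1+B_j(\cdot,x')$.
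\end{lem}

\begin{proof}
Let $A(t,x)=1+\sum_{m\ge1}B_{j(m)}(t,x-m^2)$, where $j(m)$ takes each value infinitely often. Fix $j$. Along the indices with $j(m)=j$ the translates $A(t,x+m^2)$ converge pointwise to $1+B_j$. By the energy estimate and dominated convergence, the solutions for a fixed $f$ converge in $\L^2(0,1;V)$. Hence $\MR(1+B_j)\le\MR(A)$.
\end{proof}

The main idea is to find a function $\theta(x)$ such that any $g\in\H^{1/2}(\IR)$ can essentially be recovered by averaging the gradient of a function with $\partial_tU,\partial_x^2U\in\L^2$ along the graph of $\theta$.

Let $e(x)=-\sgn\cos(2\pi x)$. We fix a smooth, even, $1$-periodic function $\psi$ of mean zero that vanishes near $\IZ$ and satisfies
\begin{align}\label{eq:psi}
e\psi\ge0,\qquad-\tfrac35\le\psi\le1,\qquad\psi=1\text{ on }[\tfrac38,\tfrac58].
\end{align}
Such a function exists because $\frac14<\frac35\cdot\frac12$. By symmetry, $\Psi(x)=\int_0^x\int_0^y\psi$ is also $1$-periodic and vanishes near $\IZ$, and $|\Psi|\le1$. Put
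\begin{align*}
\theta_k(x)=\sum_{0\le j<k}16^{-j-1}e(4^jx),\qquad\theta=\lim_{k\to\infty}\theta_k.
\end{align*}
The function $\theta$ is even and $1$-periodic, $|\theta|\le\frac1{15}$, and $e\theta>0$ a.e. The function $\theta_k$ is constant on each interval $4^{-k}(i,i+1)$, $i\in\IZ$, and $\theta(x)=\theta_k(x)+16^{-k}\theta(4^kx)$.

Let $\cG$ be the space of $g\in\L^2(\IR)$ whose Fourier transform has compact support in $\{|\tau|\ge1\}$. Let $Z$ be the space of smooth functions on $\IR^2$ with all derivatives in $\L^2$, normed by $\|U\|_Z=\|U\|_2+\|\partial_tU\|_2+\|\partial_x^2U\|_2$.

\begin{lem}\label{lem:lift}
There is a linear map $\cG\ni g\mapsto U_g\in Z$ that preserves real-valuedness and has the following properties. With $G_g(t,x):=(\partial_xU_g)(t+\theta(x),x)$, for all $g,h\in\cG$,
\begin{gather}
\|U_g\|_Z\lesssim\|g\|_{\H^{1/2}},\qquad\int_0^1G_g(t,x)\d x=g(t),\label{eq:lift1}\\
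\int_\IR\Big|\int_0^1G_g\,\partial_tG_h\d x-gh'\Big|\d t\lesssim\|g\|_{\H^{1/2}}\|h\|_{\H^{1/2}}.\label{eq:lift2}
\end{gather}
\end{lem}

\begin{proof}
Let $m(\tau)=\int_0^1\e^{\i\tau\theta(x)}\psi(x)\d x$. Since $16/15<\pi$, the sign conditions on $\theta$ and $\psi$ give $\Im m(\tau)\ne0$ for $1\le|\tau|\le16$. So $|m|$ is bounded below there. Write $g$ as a finite sum $\sum_{k\ge0}g_k$ by restricting $\widehat g$ to $16^k\le|\tau|<16^{k+1}$, and let $\widetilde g_k$ have Fourier transform $\widehat{g_k}(\tau)/m(16^{-k}\tau)$. Define
\begin{align*}
U_g(t,x)=\mathbf 1_{(0,1)}(x)\sum_k4^{-k}\,\widetilde g_k(t-\theta_k(x))\,\Psi'(4^kx).
\end{align*}
Each summand is smooth, since $\Psi'(4^kx)$ vanishes near the jumps of $\theta_k$. Its $Z$-norm is $\lesssim4^k\|g_k\|_2$. The summands have disjoint spectra in $t$, and the bound for $\|U_g\|_Z$ follows. Real-valuedness is preserved because $m(-\tau)=\overline{m(\tau)}$. For $x\in(0,1)$ we have
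\begin{align}\label{eq:Gk}
G_{g_k}(t,x)=\widetilde g_k\big(t+\theta(x)-\theta_k(x)\big)\psi(4^kx)=\widetilde g_k\big(t+16^{-k}\theta(4^kx)\big)\psi(4^kx).
\end{align}
On each interval $4^{-k}(i,i+1)$ this function of $x$ is symmetric about the midpoint. Taking Fourier transforms in $t$, we see that its mean over the interval is $g_k(t)$. This proves \eqref{eq:lift1}.

By \eqref{eq:lift1}, the expression inside the modulus in \eqref{eq:lift2} is $\sum_{k,l}D_{kl}$, where
\begin{align*}
D_{kl}(t)=\int_0^1G_{g_k}\big(\partial_tG_{h_l}-h_l'\big)\d x.
\end{align*}
Uniformly in $x$, the two factors have $\L^2(\d t)$-norms $\lesssim\|g_k\|_2$ and $\lesssim16^l\|h_l\|_2$. We use this bound if $l\le k$.

If $l>k$, consider an interval $J=4^{-l}(i,i+1)\subseteq(0,1)$. On $J$ the second factor is symmetric and has mean zero, so it annihilates affine functions of $x$. In the middle expression of \eqref{eq:Gk} replace $\theta$ by $\theta_l$, and replace $\psi(4^kx)$ by its tangent at the midpoint of $J$. The result is affine in $x\in J$, and each replacement causes an error $\lesssim16^{k-l}\|g_k\|_2$ in $\L^2(\d t)$. In both cases we obtain
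\begin{align*}
\|D_{kl}\|_1\lesssim16^{\min\{k,l\}}\|g_k\|_2\|h_l\|_2=4^{-|k-l|}\,\big(4^k\|g_k\|_2\big)\big(4^l\|h_l\|_2\big),
\end{align*}
and summation gives \eqref{eq:lift2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
If (c) holds, then the $w_a$, $a\in\cX$, are trace weights on $\IR$ with uniform constants. As $\H^{1/2}(0,T)$ has a bounded extension operator, the energy densities of coefficients of class $1+\eps\cX$ are trace weights on $(0,T)$ with constants $O(\eps^2)$. For small $\eps$, Theorem~\ref{thm:main}(i) gives (a). Clearly (a) implies (b).

Assume (b), without loss of generality with $\eps\le\frac12$. For $a\in\cX$ put
\begin{align*}
B_a(t,x)=a(t-\theta(x))\mathbf 1_{(0,1)}(x).
\end{align*}
By Lemma~\ref{lem:glue} there is $C_0<\infty$ with $\MR(1+zB_a)\le C_0$ for all $a\in\cX$ and all complex $|z|\le\eps$.

Let $U,Y\in Z$ vanish for $t$ outside a compact subset of $(0,1)$. Let $u_z$ solve \eqref{eq:cauchy} with coefficient $1+zB_a$ and $f=\partial_tU-\partial_x^2U$, so that $u_0=U$. The parabolic operator depends affinely on $z$ and is invertible, hence $z\mapsto u_z$ is holomorphic with values in $\H^1(0,1;V^*)\cap\L^2(0,1;V)$. Its derivative $v$ at $z=0$ solves $v'-\partial_x^2v=\partial_x(B_a\partial_xU)$. Cauchy's estimate, applied to the pairings of $u_z'$ with test functions, gives $\|v'\|_{\L^2(H)}\le C_0\eps^{-1}\|f\|_2$. Testing the equation with $\partial_tY$ and integrating by parts, we find
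\begin{align}\label{eq:bilinear}
\Big|\iint B_a\,\partial_xU\,\partial_t\partial_xY\d x\d t\Big|=\Big|\iint v'\,(\partial_tY+\partial_x^2Y)\d x\d t\Big|\lesssim\|U\|_Z\|Y\|_Z,
\end{align}
uniformly in $a\in\cX$.

The resulting bound for the left-hand side extends to all $U,Y\in Z$. Indeed, take $\chi,\widetilde\chi\in\C_c^\infty(0,1)$ such that the translates $\chi_i=\chi(\cdot-i/2)$, $i\in\IZ$, sum to $1$ and $\widetilde\chi=1$ on the support of $\chi$. Since $\cX$ is translation invariant, \eqref{eq:bilinear} applies to each pair $\widetilde\chi(\cdot-i/2)U$, $\chi_iY$, and we sum by Cauchy--Schwarz.

We now take $U=U_g$ and $Y=U_h$ with $g,h\in\cG$. After the substitution $t\mapsto t+\theta(x)$ the integral on the left of \eqref{eq:bilinear} reads $\int a\int_0^1G_g\,\partial_tG_h\d x\d t$. So Lemma~\ref{lem:lift} and $|a|\le1$ imply
\begin{align*}
\Big|\int_\IR agh'\d t\Big|\lesssim\|g\|_{\H^{1/2}}\|h\|_{\H^{1/2}}.
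\end{align*}
By duality and $\|ag\|_2\le\|g\|_2$ we get $\|ag\|_{\H^{1/2}}\lesssim\|g\|_{\H^{1/2}}$ for $g\in\cG$. If instead $\widehat g$ is supported in $[-1,1]$, we apply this to $\e^{2\i t}g\in\cG$ and use that multiplication by $\e^{\pm2\i t}$ is bounded on $\H^{1/2}(\IR)$. Now (c) follows by density.
\end{proof}

The argument above needs complex coefficients. For real ones we replace it by an explicit construction.

\begin{proof}[Proof of Theorem~\ref{thm:gauge}\textup{(ii)}]
\emph{Step 1: Sets of small capacity.} Put $\varphi_k=\varphi(2^{-k})$. For $k\ge2$ let $n_k$ be the power of two with $\varphi_2/\varphi_k\le n_k<2\varphi_2/\varphi_k$. The hypotheses on $\varphi$ give
\begin{align*}
n_2=1,\qquad n_{k+1}/n_k\in\{1,2\},\qquad s_N:=\sum_{k=2}^N\frac1{n_k}\to\infty.
\end{align*}
Starting from $E_2=[\frac14,\frac12]$, we construct sets $E_k$ made of $n_k$ closed dyadic intervals of length $2^{-k}$, by keeping at each step either all left halves or all halves. Let $\mu_N$ be normalized Lebesgue measure on $E_N$. A dyadic interval of length $2^{-k}$ has measure at most $1/n_k$ if $2\le k\le N$, and at most $2^{N-k}/n_N$ if $k>N$. Both bounds are at most $\varphi_k/\varphi_2$. Therefore
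\begin{align}\label{eq:frostman}
\mu_N(I)\le3\varphi(|I|)/\varphi_2\qquad(|I|\le1).
\end{align}

The functions $\chi_k=(1-2^k\dist(\cdot,E_k))_+$ satisfy, for $k\le l$,
\begin{align*}
|(\chi_k\mid\chi_l)_{\H^{1/2}}|\lesssim\|\chi_k\|_{\H^1}\|\chi_l\|_2\lesssim2^{(k-l)/2}(n_kn_l)^{1/2}.
\end{align*}
Hence $s_N^{-1}\sum_{k=2}^N\chi_k/n_k$, which equals $1$ on $E_N$, has $\H^{1/2}(\IR)$-norm $\lesssim s_N^{-1/2}$. Its Fourier transform is integrable, and the frequencies $|\tau|\le1$ contribute $O(s_N^{-1/2})$ in the supremum norm. For large $N$, truncating the Fourier transform thus produces a real $g\in\cG$ with $g\ge\frac12$ on $E_N$ and $\|g\|_{\H^{1/2}}\lesssim s_N^{-1/2}$.

\smallskip
\emph{Step 2: A concentrating gradient.} Let $U=\chi(t)U_g$, where $\chi\in\C_c^\infty(0,1)$ is a fixed real function equal to $1$ on $[\frac18,\frac34]$, and let $p=\partial_xU$. By \eqref{eq:lift1} and Jensen's inequality,
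\begin{align*}
\|U\|_Z\lesssim s_N^{-1/2},\qquad\int_0^1\!\!\int p(t+\theta(x),x)^2\d\mu_N(t)\d x\ge\frac14.
\end{align*}
If $\theta$ is replaced by the step function $\theta_K$ with $K$ large, the integral is still at least $\frac15$. The set of $(t,x)\in(0,1)^2$ with $t-\theta_K(x)\in E_N$ and $p(t,x)\ne0$ has an open subset of full measure. With $c=\varphi_2/1000$ we can therefore choose a smooth $b\ge0$ with compact support in this set such that $b^2\le c/|E_N|$ and $\iint b^2p^2\ge c/6$. By \eqref{eq:frostman},
\begin{align}\label{eq:b}
\int_Ib(t,x)^2\d t\le\frac3{1000}\varphi(|I|)\qquad(x\in\IR,\ I\subseteq[0,1]).
\end{align}

\smallskip
\emph{Step 3: Resonance.} For large $\nu$ put
\begin{align*}
\Theta=\nu^{-3}bp\cos(\nu^2t+\nu x),\qquad u=U+\partial_x\Theta,\qquad A=\frac{p+\partial_t\Theta}{p+\partial_x^2\Theta},
\end{align*}
with $A=1$ off the support of $b$. Then $u(0)=0$ and $A\partial_xu=p+\partial_t\Theta$. Consequently
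\begin{align*}
\partial_tu-\partial_x(A\partial_xu)=\partial_tU-\partial_x^2U=:f,\qquad\|f\|_2\lesssim s_N^{-1/2}.
\end{align*}
In what follows, $O$-terms may depend on $b$ and $p$ but not on $\nu$. Since $|p|$ is bounded below on the support of $b$,
\begin{align*}
|A-1|\le3b\nu^{-1}+O(\nu^{-2}),\qquad|\partial_tA|\le3b\nu+O(1).
\end{align*}
For $|t-s|\le\nu^{-1}$ this gives
\begin{align*}
|A(t,x)-A(s,x)|\le6\big(b(t,x)+O(\nu^{-1})\big)\min\{\nu|t-s|,\nu^{-1}\},
\end{align*}
while the range $|t-s|>\nu^{-1}$ contributes $O(\nu^{-1})$ to $w(t,x)$. Thus $w\le144b^2+O(\nu^{-1})$. In view of \eqref{eq:b} and $\varphi(r)\ge r\varphi(1)$, condition \eqref{eq:gauge} holds for all $x$ once $\nu$ is large.

On the other hand, $\partial_t\partial_x\Theta=-bp\cos(\nu^2t+\nu x)+O(\nu^{-1})$, so that
\begin{align*}
\lim_{\nu\to\infty}\|\partial_tu-\partial_tU\|_2^2=\frac12\iint b^2p^2\ge\frac c{12}.
\end{align*}
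Taking first $N$ and then $\nu$ large, we obtain $\MR(A)\gtrsim s_N^{1/2}$ with $\|A-1\|_\infty$ as small as we wish. Lemma~\ref{lem:glue} completes the proof.
\end{proof}

\section{Counterexamples with large multiplier norm}\label{sec:examples}

\noindent Both parts of Theorem~\ref{thm:large} come from one construction. The coefficient varies slowly on a logarithmic time scale and makes the gradient of the solution grow like a Riesz product. Small resonant terms then turn this growth into a large time derivative.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Affine changes of $t$ and $x$ only multiply the coefficient by a constant. So we may work on the time interval $(-1,1)$ and assume $[0,1]\subseteq\Omega$. We use $\psi$ from \eqref{eq:psi} and its second primitive $\Psi$.

\smallskip
\emph{Step 1: Parameters.} For $k\ge1$ let
\begin{align*}
&\text{in case (a):}&&\delta_k=\tfrac32,&&\ell_k=\lceil(5/4)^k\rceil,&&s_k=0,\\
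&\text{in case (b):}&&\delta_k=\min\{\tfrac32,\tfrac8k\},&&\ell_k=k,&&s_k=2\cdot4^{-R_k},
\end{align*}
where $R_1=1$ and $R_{k+1}=R_k+5\ell_k$. Put $N_k=2^{R_k+2\ell_k}$ and $\eps_k=1/(20R_k)$. Let $\xi_k$ be the indicator function of $\{x:N_kx\in[\frac38,\frac58]+\IZ\}$. We define functions of $x$ by $t_1=0$, $P_1=\mathbf 1_{(0,1)}$, and
\begin{align*}
\sigma_k=t_k+s_k,\qquad t_{k+1}=t_k+s_k\xi_k,\qquad P_{k+1}=\begin{cases}(1+\delta_k)\xi_kP_k&\text{in case (a)},\\(1+\delta_k\xi_k)P_k&\text{in case (b)}.\end{cases}
\end{align*}
As $8N_k$ divides $N_{k+1}$, the functions $t_k,\sigma_k,P_k$ are constant on each interval $N_k^{-1}(i,i+1)$. Hence $\|P_{k+1}\|_2^2/\|P_k\|_2^2$ equals $25/16$ in case (a) and $1+\delta_k/2+\delta_k^2/4$ in case (b). We have $R_k\simeq(5/4)^k$ and $R_k\simeq k^2$, respectively, so in both cases
\begin{align}\label{eq:param}
\|P_k\|_2\simeq R_k\simeq R_{k+1}\simeq\ell_k/\delta_k,\qquad\sum_kR_k2^{-\ell_k}<\infty.
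\end{align}

\smallskip
\emph{Step 2: The coefficient.} Let $\gamma_{R,\ell}(t)$ be $1$ for $|t|\le4^{-R-\ell}$, $0$ for $|t|\ge4^{-R}$, and affine in $\log|t|$ in between. Put $\gamma_k^+=\gamma_{R_k,\ell_k}$ and $\gamma_k^-=\gamma_{R_k+3\ell_k,\ell_k}$. Fix a real $\beta\in\C_c^\infty(1,2)$, not zero, with $|\beta|,|\beta'|\le1$. Writing $y=t-\sigma_k(x)$, we define
\begin{align*}
c_k&=\big(\delta_k\gamma_k^+(y)+\eps_k\beta(N_k^2y)\big)\psi(N_kx),\\
d_k&=\delta_k\gamma_k^-(y)\psi(N_kx)+\eps_k\beta'(N_k^2y)\Psi(N_kx),\\
u_k&=N_k^{-1}P_k\big(\delta_k\gamma_k^+(y)+\eps_k\beta(N_k^2y)\big)\Psi'(N_kx).
\end{align*}
Then $1+c_k$ and $1+d_k$ take values in $[\frac1{20},3]$. The functions $u_k$ and $P_kd_k$ are smooth in $x$, and $\partial_xu_k=P_kc_k$. All three functions $c_k,d_k,u_k$ vanish unless $t$ lies in
\begin{align*}
J_k(x):=\{t:|t-t_k(x)|\le3\cdot4^{-R_k}\},
\end{align*}
and these intervals decrease to a point $t_\infty(x)$. Set
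\begin{align*}
u=x+\sum_ku_k,\qquad\partial_xu=1+\sum_kP_kc_k,\qquad F=1+\sum_kP_kd_k.
\end{align*}
The series converge in $\L^2(\IR^2)$, since their terms have norm $\lesssim R_k2^{-R_k}$.

Let $t\in J_{k+1}(x)$. If $t_{k+1}(x)=\sigma_k(x)$, then $|y|\le4^{-R_k-4\ell_k}$ and $c_k=d_k=\delta_k\psi(N_kx)$, which is $\delta_k$ if $\xi_k(x)=1$. Otherwise we are in case (b) with $\xi_k(x)=0$, and then $|y|\ge4^{-R_k}$ and $c_k=d_k=0$. In either event $c_k=d_k$ and $u_k$ is independent of $t$ on $J_{k+1}(x)$. By induction we also obtain
\begin{align*}
1+\sum_{j<k}P_jc_j=1+\sum_{j<k}P_jd_j=P_k\qquad\text{if $t\in J_k(x)$ and $P_k(x)\ne0$}.
\end{align*}
For $t\in J_k(x)\setminus J_{k+1}(x)$ it follows that $\partial_xu=P_k(1+c_k)$ and $F=P_k(1+d_k)$ if $P_k(x)\ne0$, and that $\partial_xu=F$ if $P_k(x)=0$. Therefore $A\partial_xu=F$ a.e.\ for
\begin{align*}
A=1+\sum_kB_k,\qquad B_k=\mathbf 1_{\{P_k\ne0\}}\frac{d_k-c_k}{1+c_k}.
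\end{align*}
Here $B_k(\cdot,x)$ vanishes outside $J_k(x)\setminus J_{k+1}(x)$, so $\frac1{60}\le A\le60$. Each $B_k$ is Lipschitz continuous in $t$, uniformly in $x$. In case (b) we have $\|B_k\|_\infty\lesssim\delta_k+\eps_k\to0$, so the series converges uniformly and $A\in\C([-1,1];\L^\infty)$.

\smallskip
\emph{Step 3: Failure of maximal regularity.} The terms containing $\beta$ cancel in
\begin{align*}
\partial_tu_k-\partial_x(P_kd_k)=\delta_kP_k\Big(N_k^{-1}(\gamma_k^+)'(y)\Psi'(N_kx)-N_k\gamma_k^-(y)\psi'(N_kx)\Big).
\end{align*}
Since $\|(\gamma_k^+)'\|_2\lesssim2^{R_k+\ell_k}$ and $\|\gamma_k^-\|_2\lesssim2^{-R_k-3\ell_k}$, this has $\L^2(\IR^2)$-norm $\lesssim R_k2^{-\ell_k}$. By \eqref{eq:param} we get $\partial_tu-\partial_x(A\partial_xu)\in\L^2(\IR^2)$. Outside $[-\frac34,\frac34]\times[0,1]$ we have $u=x$ and $A=1$. If $\zeta\in\C_c^\infty((-1,1)\times\Omega)$ equals $1$ near this rectangle, then $\zeta u$ is the variational solution for zero initial value and a right-hand side in $\L^2(-1,1;H)$. Because of the compact support this holds for every choice of $V$.

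The sets $S_k=\{(t,x):1<N_k^2(t-\sigma_k(x))<2,\ 0<x<1\}$ are disjoint, since $t\in J_k(x)\setminus J_{k+1}(x)$ on $S_k$. There $\gamma_k^+(y)=1$ and $\partial_tu=\eps_kN_kP_k\beta'(N_k^2y)\Psi'(N_kx)$. Thus
\begin{align*}
\|\partial_tu\|_{\L^2(S_k)}=\eps_k\|P_k\|_2\|\beta'\|_2\|\Psi'\|_{\L^2(0,1)}\simeq1
\end{align*}
for every $k$, and $\partial_t(\zeta u)\notin\L^2$.

\smallskip
\emph{Step 4: The energy density.} Let $K_r$ be the Poisson kernel of the upper half-plane at height $4^{-r}$. In this step the densities $w_g$ are taken over $\IR$. By scaling, those of $\beta(4^r\cdot)$ and $\beta'(4^r\cdot)$ are $\lesssim K_r$. For $\gamma=\gamma_{R,\ell}$ the increments of $\ell\gamma$ are dominated by those of $\log\max\{|t|,4^{-R-\ell}\}$, which gives $\ell^2w_\gamma(t)\lesssim1/\max\{|t|,4^{-R-\ell}\}$. For $|t|\ge2\cdot4^{-R}$ we also have $w_\gamma(t)\le4t^{-2}\|\gamma\|_2^2\lesssim\ell^{-2}4^{-R}t^{-2}$. Together these bounds show that
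\begin{align*}
w_\gamma\lesssim\ell^{-2}\sum_{r=R}^{R+\ell}K_r.
\end{align*}
For fixed $x$ the increments of $B_k$ are controlled by those of $c_k$ and $d_k$, and at most two indices $k$ contribute to $A(t,x)-A(s,x)$. Using \eqref{eq:param} we conclude that
\begin{align*}
w(t,x)\lesssim W_x(t):=\sum_k\sum_{R_k\le r<R_{k+1}}r^{-2}K_r(t-\sigma_k(x)).
\end{align*}
In case (a) all $\sigma_k$ vanish, so $W_x$ does not depend on $x$. It remains to prove $\int W_x|g|^2\lesssim\|g\|_{\H^{1/2}(\IR)}^2$ uniformly in $x$.

\smallskip
\emph{Step 5: A Hardy inequality.} Let $g_r=K_r*g$. The formula for the variance and the bound $K_r(t)K_r(s)\le|t-s|^{-2}$ give
\begin{align*}
\int K_r(t-\sigma)|g(t)|^2\d t\le|g_r(\sigma)|^2+[g]_\IR^2\qquad(\sigma\in\IR).
\end{align*}
In case (a) we have $\sigma_k=t_\infty$. In case (b) we have $|\sigma_k-t_\infty|\le5\cdot4^{-R_k}$, and Cauchy--Schwarz on the Fourier side yields, for $R_k\le r<R_{k+1}$,
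\begin{align*}
|g_r(\sigma_k)-g_r(t_\infty)|^2\lesssim[g]_\IR^2\int_0^\infty\min\{1,4^{-R_k}\tau\}^2\e^{-4^{-r}\tau}\frac{\d\tau}\tau\lesssim\ell_k[g]_\IR^2\lesssim r^{1/2}[g]_\IR^2.
\end{align*}
In both cases the discrete Hardy inequality now shows that
\begin{align*}
\int W_x|g|^2\lesssim[g]_\IR^2+\sum_{r\ge1}\frac{|g_r(t_\infty)|^2}{r^2}\lesssim\|g\|_{\H^{1/2}}^2+\sum_{r\ge0}|g_{r+1}(t_\infty)-g_r(t_\infty)|^2.
\end{align*}
The symbols $m_r(\tau)=\e^{-4^{-r-1}|\tau|}-\e^{-4^{-r}|\tau|}$ are non-negative, their sum is at most $1$, and $\int m_r(\tau)|\tau|^{-1}\d\tau=2\log4$. By Cauchy--Schwarz the last sum is $\lesssim\sum_r\int|\tau||\widehat g|^2m_r\d\tau\lesssim[g]_\IR^2$.
\end{proof}

\section{Remarks and open questions}

\noindent Theorem~\ref{thm:large} shows that some restriction on $M/\lambda^2$ is needed in Theorem~\ref{thm:main}(i). We do not claim that $\frac12$ is the best threshold. The factor comes from the reflection in the proof of Theorem~\ref{thm:forms}, and on the real line $M<\lambda^2$ suffices. It would be interesting to know whether the latter bound is optimal.

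The counterexamples in Theorems~\ref{thm:gauge} and~\ref{thm:large} are real, but the proof of Theorem~\ref{thm:necessary} relies on analytic dependence on complex coefficients. We do not know whether that theorem remains true for sets $\cX$ of real functions that are invariant under translations and under multiplication by numbers in $[-1,1]$.

\begin{thebibliography}{99}

\bibitem{AO}
\textsc{M.~Achache} and \textsc{E.M.~Ouhabaz}. \emph{Lions' maximal regularity problem with $H^{1/2}$-regularity in time}. J. Differential Equations \textbf{266} (2019), 3654--3678.

\bibitem{ADF}
\textsc{W.~Arendt}, \textsc{D.~Dier}, and \textsc{S.~Fackler}. \emph{J.L.~Lions' problem on maximal regularity}. Arch. Math. \textbf{109} (2017), 59--72.

\bibitem{AE}
\textsc{P.~Auscher} and \textsc{M.~Egert}. \emph{On non-autonomous maximal regularity for elliptic operators in divergence form}. Arch. Math. \textbf{107} (2016), 271--284.

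\bibitem{BMV}
\textsc{S.~Bechtel}, \textsc{C.~Mooney}, and \textsc{M.~Veraar}. \emph{Counterexamples to maximal regularity for operators in divergence form}. Arch. Math. \textbf{123} (2024), 199--209.

\bibitem{Dier}
\textsc{D.~Dier}. \emph{Non-autonomous maximal regularity for forms of bounded variation}. J. Math. Anal. Appl. \textbf{425} (2015), 33--54.

\bibitem{DZ}
\textsc{D.~Dier} and \textsc{R.~Zacher}. \emph{Non-autonomous maximal regularity in Hilbert spaces}. J. Evol. Equ. \textbf{17} (2017), 883--907.

\bibitem{EKMR}
\textsc{O.~El-Fallah}, \textsc{K.~Kellay}, \textsc{J.~Mashreghi}, and \textsc{T.~Ransford}. \emph{One-box conditions for Carleson measures for the Dirichlet space}. Proc. Amer. Math. Soc. \textbf{143} (2015), 679--684.

\bibitem{Fackler}
\textsc{S.~Fackler}. \emph{J.-L.~Lions' problem concerning maximal regularity of equations governed by non-autonomous forms}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 699--709.

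\bibitem{HO}
\textsc{B.H.~Haak} and \textsc{E.M.~Ouhabaz}. \emph{Maximal regularity for non-autonomous evolution equations}. Math. Ann. \textbf{363} (2015), 1117--1145.

\bibitem{James}
\textsc{R.C.~James}. \emph{Super-reflexive spaces with bases}. Pacific J. Math. \textbf{41} (1972), 409--419.

\bibitem{Kaplan}
\textsc{S.~Kaplan}. \emph{Abstract boundary value problems for linear parabolic equations}. Ann. Scuola Norm. Sup. Pisa (3) \textbf{20} (1966), 395--419.

\bibitem{Lions}
\textsc{J.L.~Lions}. \'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites. Springer, Berlin, 1961.

\bibitem{MS}
\textsc{V.G.~Maz'ya} and \textsc{T.O.~Shaposhnikova}. Theory of Sobolev Multipliers. Springer, Berlin, 2009.

\bibitem{Niebel}
\textsc{L.~Niebel}. \emph{Lions' maximal regularity problem for divergence-form differential operators: failure at the $\frac12$-H\"older endpoint}. Preprint (2026), arXiv:2608.11194.

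\bibitem{OS}
\textsc{E.M.~Ouhabaz} and \textsc{C.~Spina}. \emph{Maximal regularity for non-autonomous Schr\"odinger type equations}. J. Differential Equations \textbf{248} (2010), 1668--1683.

\bibitem{Stegenga}
\textsc{D.A.~Stegenga}. \emph{Multipliers of the Dirichlet space}. Illinois J. Math. \textbf{24} (1980), 113--139.

\end{thebibliography}
\end{document}
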